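# A short proof that 2-Selmer groups of even hyperelliptic curves over function fields have average size 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Dao Van Thinh on the 2-Selmer groups of even hyperelliptic curves of genus $n$ over a function field. The general, semi-stable and transversal families are treated together. In each of them the average is exactly 6, over every finite field of characteristic prime to $2n+2$. One elementary inequality bounds the whole cusp, and the average then follows by dominated convergence.

## Introduction

Averages of Selmer groups are often computed by counting orbits in a representation. Over $\mathbb Q$, Bhargava and Shankar [BS15] did this for elliptic curves, and Bhargava and Gross [BG13] for hyperelliptic curves with a rational Weierstrass point. For curves with a marked non-Weierstrass point, Shankar and Wang [SW18] bounded the average size of the 2-Selmer group by 6. Over function fields, families of elliptic curves were studied by Ho, Lê Hùng and Ngô [HLN14] and by Thorne [Tho16].

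Let $K$ be the function field of a curve $C$ over a finite field $\mathbb F_q$ of characteristic $p$. An *even hyperelliptic curve* of genus $n\ge1$ over $K$ is a smooth projective curve
$$H:\quad y^2=x^{2n+2}+c_2x^{2n}+\dots+c_{2n+2}$$
with one of its two points at infinity, $\infty$, marked. (For $n=1$ the double cover of $\mathbb P^1$ is part of the data.) We consider three families:

- $\mathcal A$, all such curves;
- $\mathcal A^{\rm ss}$, those whose minimal model is semi-stable with irreducible fibers;
- $\mathcal A^{\rm trans}$, those whose minimal discriminant is squarefree.

For a family $\mathcal B$, let $\mathrm{Av}_d(\mathcal B)$ be the average of $|\mathrm{Sel}_2(\mathrm{Jac}\,H)|$ over the curves in $\mathcal B$ of height at most $d$, weighted by $1/|\mathrm{Aut}(H,\infty)|$.

**Theorem 0.1** (Thinh [Thi18]). *Assume $p>4n$ and $C(\mathbb F_q)\neq\emptyset$. Then $\lim_d\mathrm{Av}_d(\mathcal A^{\rm trans})=6$. If moreover $q>4^{(n+1)(2n+1)/2}$ for $n\ge7$, or $q>4^{4(2n+1)}$ for $n<7$, then*
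$$6-o(1)\le\liminf_d\mathrm{Av}_d(\mathcal A)\le\limsup_d\mathrm{Av}_d(\mathcal A)\le 4\prod_v(1+q_v^{-n-1})+2+o(1),$$
*and $\limsup_d\mathrm{Av}_d(\mathcal A^{\rm ss})\le6+o(1)$. Here each $o(1)$ is a function of $q$ tending to $0$ as $q\to\infty$.*

Bhargava, Shankar and Wang [BSW26] recently proved the upper bound 6, for a slightly different height, over all global fields of characteristic not 2. They do not prove a matching lower bound. We prove the following.

**Theorem 0.2.** *If $p\nmid 2n+2$, then*
$$\lim_{d\to\infty}\mathrm{Av}_d(\mathcal A)=\lim_{d\to\infty}\mathrm{Av}_d(\mathcal A^{\rm ss})=\lim_{d\to\infty}\mathrm{Av}_d(\mathcal A^{\rm trans})=6 .$$

Since $p>4n$ implies $p\nmid2n+2$, this contains every part of Theorem 0.1.

The representation and its invariant theory are those of [SW18], and the local weights come from [BS15]. The adelic form of the count appears in [Poo13] and [Tho16]. The simplifications are as follows.

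- **The cusp.** In [Thi18] it is stratified by canonical parabolic reductions and handled by cases and induction. In [SW18], on which [BSW26] relies for this step, it is cut into slices that are estimated separately. We replace all of this by Lemma 4.1, whose proof is a telescoping sum. We have not seen this argument elsewhere.
- **Integral orbits.** One construction (Proposition 2.3) shows both that a locally soluble class comes from an orbit and that the orbit is integral. It replaces the Néron models and generalized Jacobians of [Thi18], and the pencils of quadrics and Newton polygons of [SW18]. It is an integral version of Thorne's idea [Tho14] of restricting a line bundle to the Weierstrass points. Laga [Lag22] also obtains integral orbits from torsion-free sheaves.
- **Rational 2-torsion.** The estimate in [Thi18] that forces $q$ to be large is not needed. Stabilizers have order at most $4^n$, so dominated convergence accounts for them.

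Apart from textbook facts, we quote the descent formula of Poonen and Schaefer, Lang's form of the Chebotarev theorem, Harder's reduction theory, and the Tamagawa number of $\mathrm{PSO}(2n+2)$. No result of [Thi18], [SW18] or [BSW26] is assumed.

Section 1 recalls heights and 2-descent. Section 2 expresses the number of Selmer elements as an adelic integral. Section 3 contains the density computations and reduction theory. In Section 4 we bound the integrand and find its limit, and Section 5 concludes.

### Notations and assumptions

Put $k=\mathbb F_q$ and $N=2n+2$. We assume $p\nmid N$, so $p$ is odd. The curve $C$ is smooth, projective and geometrically connected, of genus $g_C$. For a place $v$ we use the usual notation $K_v,\mathcal O_v,\varpi_v,k_v$, and $q_v=|k_v|$. Let $\mathbb A$ be the adele ring and $\mathbb O=\prod_v\mathcal O_v$. We write $x^+=\max(x,0)$.

For an idele $\lambda$ put $\deg\lambda=\log_q|\lambda|$. By Riemann–Roch,
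$$q^{\deg\lambda+1-g_C}\le|K\cap\lambda\mathbb O|\le q^{1+(\deg\lambda)^+}.$$
Also $K\cap\lambda\mathbb O=0$ if $\deg\lambda<0$, and $K+\lambda\mathbb O=\mathbb A$ if $\deg\lambda>2g_C-2$.

Fix an idele $z$ that is the inverse of a uniformizer at one place and $1$ at all others. Haar measures give groups of integral points volume 1.

## 1. Even hyperelliptic curves and their Selmer groups

### 1.1. Heights and families

Let $S$ be the affine space of polynomials $f=x^N+c_2x^{N-2}+\dots+c_N$. Let $\Delta$ be the discriminant and $S^\circ=\{\Delta\ne0\}$. Scalars act by $c\cdot f=c^Nf(x/c)$. Isomorphism classes of pairs $(H,\infty)$ are the $K^\times$-orbits on $S^\circ(K)$, and $\mathrm{Aut}(H,\infty)$ is the stabilizer.

Call $f\in S(\mathcal O_v)$ *minimal* if $\varpi_v^{-1}\cdot f\notin S(\mathcal O_v)$. For $f\in S^\circ(K)$ there is an idele $\lambda$, unique modulo $\mathbb O^\times$, such that every $\lambda_v^{-1}\cdot f$ is minimal. These equations define the minimal model of $H$. The class of $\lambda$ in $\mathrm{Pic}(C)=\mathbb A^\times/K^\times\mathbb O^\times$ depends only on $H$, and $\deg\lambda\geq 0$ is the *height* of $H$.

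**Definition 1.1.** A collection $\Sigma=(\Sigma_v)$ is *admissible* if each $\Sigma_v\subset S(\mathcal O_v)$ is open, closed and $\mathcal O_v^\times$-stable, consists of minimal polynomials, and contains every $f$ with $v(\Delta(f))\le1$. We put
$$\Sigma(\lambda)=\{f\in S^\circ(K):\lambda_v^{-1}\cdot f\in\Sigma_v\text{ for all }v\}.$$

Suppose $v(\Delta(f))\le1$. Then $\mathcal O_v[x]/(f)$ is a maximal order, and its trace form has corank at most 1 modulo $\varpi_v$. So the reduction $\bar f$ has at least $N-1$ distinct roots. In particular it has a simple root and no triple root.

The families $\mathcal A$, $\mathcal A^{\rm ss}$ and $\mathcal A^{\rm trans}$ are therefore defined by admissible collections. The respective conditions are that $f$ is minimal, that $\bar f$ is not a square and has no root of multiplicity at least 3, and that $v(\Delta(f))\le1$.

The curves of class $\lambda$ in the family defined by $\Sigma$ are the $k^\times$-orbits on $\Sigma(\lambda)$. Hence, for any function $\varphi$ on these curves,
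$$\sum_H\frac{\varphi(H)}{|\mathrm{Aut}(H,\infty)|}=\frac1{q-1}\sum_{f\in\Sigma(\lambda)}\varphi(H_f).\tag{1}$$

### 1.2. The 2-Selmer group and Galois cohomology

Let $F$ be $K$ or $K_v$, with separable closure $F^s$. For $f\in S^\circ(F)$ let $J=J_f$ be the Jacobian of $H_f:y^2=f(x)$, and let $\delta:J(F)/2J(F)\hookrightarrow H^1(F,J[2])$ be the Kummer map. The group $\mathrm{Sel}_2(J)$ consists of the classes over $K$ that lie in $\delta(J(K_v))$ for every $v$. Since $J(K_v)$ has a pro-$p$ subgroup of finite index,
$$|\delta(J(K_v))|=|J[2](K_v)|.\tag{2}$$

Put $L=F[x]/(f)=F[\theta]$ and $M=\mu_2(L\otimes F^s)/\mu_2$. Thus $M$ is the group of sign functions on the roots of $f$, modulo a global sign. Let $P_1,\dots,P_N$ be the Weierstrass points. Sending $P_i-P_j$ to the sign change at the $i$-th and $j$-th roots gives an exact sequence
$$0\to J[2]\to M\xrightarrow{\ \rm norm\ }\mu_2\to0.\tag{3}$$
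We write $\bar\xi\in H^1(F,M)$ for the image of $\xi\in H^1(F,J[2])$.

Let $\infty'$ be the other point at infinity, and put $\epsilon=\delta(\infty-\infty')$. As $\infty-\infty'\sim2(\infty-P_1)$, the class $\epsilon$ is represented by $\sigma\mapsto P_1-\sigma P_1$. This is the coboundary of $-1$ in (3). So the kernel of $\xi\mapsto\bar\xi$ is $\{0,\epsilon\}$. Kummer theory gives
$$L^\times/F^\times L^{\times2}=\ker\big(H^1(F,M)\to\mathrm{Br}(F)\big).\tag{4}$$

By Bertini's theorem, every point of $J(F)$ is represented by a Galois-invariant divisor $D=\sum n_PP$ with $P\in H_f(F^s)$ different from $\infty$, $\infty'$ and the $P_i$.

**Proposition 1.2** (Poonen–Schaefer [PS97, §9]). *For such a divisor $D$ of degree $0$, the class $\overline{\delta(D)}$ is represented in (4) by $\prod_P(x(P)-\theta)^{n_P}$.*

## 2. The Vinberg representation and its connection to hyperelliptic curves

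### 2.1. The representation

Let $U$ have basis $e_1,\dots,e_N$, with $\langle e_i,e_j\rangle=1$ if $i+j=N+1$ and $0$ otherwise. The split adjoint group $G=\mathrm{SO}(U)/\mu_2$ acts by conjugation on the space $V$ of self-adjoint operators of trace zero. We write the action as $gT$ and the stabilizer as $G_T$. By Hilbert 90, elements of $G(F)$ lift to similitudes of $U(F)$. Let $\rho\in\mathrm O(U)$ be the reflection exchanging $e_{n+1}$ and $e_{n+2}$.

The characteristic polynomial gives a map $\pi:V\to S$. Put $V_f=\pi^{-1}(f)$ and $V^\circ=\pi^{-1}(S^\circ)$. Note that
$$\dim V=\dim G+\dim S=2+3+\dots+N.$$

**Lemma 2.1.** *The polynomial $\Delta$ is absolutely irreducible on $V$, and hence on $S$.*

*Proof.* An irreducible factor over $\bar k$ is homogeneous. It is $G$-invariant, because $G$ is connected and has no nontrivial characters. Restrict it to the matrices $\mathrm{diag}(\theta_1,\dots,\theta_N)$ in an orthonormal basis. The result is a nonconstant symmetric divisor of $\prod_{i<j}(\theta_i-\theta_j)^2$. Since $\prod_{i<j}(\theta_i-\theta_j)$ is not symmetric, the factor has the same degree as $\Delta$. ∎

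### 2.2. Rational orbits

Let $\tau:L\to F$ take the coefficient of $\theta^{N-1}$. For $\alpha\in L^\times$, let $L_\alpha$ be $L$ with the form $\tau(\alpha ab)$. The form $\tau(ab)$ is perfect over any base ring, and $1,\theta,\dots,\theta^n$ span a maximal isotropic summand. We may therefore identify $L_1$ with $U$ over $k[S]$. Multiplication by $\theta$ then gives a section $f\mapsto T_f$ of $\pi$.

An element $T\in V_f(F)$ makes $U(F)$ a free $L$-module of rank one, so $(U(F),T)\cong(L_\alpha,\theta)$ for some $\alpha$. Over $F^s$, multiplication by $\alpha^{-1/2}$ is an isometry $L_1\to L_\alpha$. The centralizer of $T_f$ in $\mathrm O(U)(F^s)$ is $\mu_2(L\otimes F^s)$, which contains an element $s$ of determinant $-1$. Hence $G(F^s)$ is transitive on $V_f(F^s)$, and by (3) the stabilizers are $J[2]$.

The same argument works étale locally over any base. So, with $\mathcal J\to S^\circ$ the relative Jacobian, the action map
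$$G\times V^\circ\to V^\circ\times_SV^\circ\tag{5}$$
is a torsor under the finite étale group $\mathcal J[2]$, of order $4^n$.

Write $T=gT_f$ with $g\in G(F^s)$. The cocycle $g^{-1}\sigma(g)$ defines a class $\xi_T\in H^1(F,J[2])$, which determines the $G(F)$-orbit of $T$. We have
$$\bar\xi_T=\alpha,\qquad\xi_{\rho T}=\xi_T+\epsilon.\tag{6}$$
The first formula holds because the isometry above has cocycle $\sqrt\alpha/\sigma\sqrt\alpha$. The second holds because $\rho T=(\rho gs)T_f$.

Call $T$ *soluble* if $\xi_T\in\delta(J(F))$, and *distinguished* if $\xi_T\in\{0,\epsilon\}$. Both properties depend only on the class of $\alpha$ in (4), so they are invariant under $\rho$. They are also invariant under $T\mapsto cT$, which only rescales $\tau$ and the elements $x(P)-\theta$.

**Lemma 2.2** (compare [SW18, §2]). *Let $T\in V^\circ(F)$.*

*i) No nonzero totally isotropic subspace is $T$-stable.*

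*ii) If $Te_1,\dots,Te_n$ lie in $Y=\mathrm{span}(e_1,\dots,e_{n+1})$, then $T$ is distinguished.*

*Proof.* i) Over $F^s$ the eigenlines of $T$ give an orthogonal decomposition of $U$, so none of them is isotropic.

ii) Choose $0\ne u\in Y$ satisfying the $n$ linear conditions that $u,Tu,\dots,T^{n-1}u$ have no $e_{n+1}$-component. Then $u,Tu,\dots,T^nu$ lie in the isotropic space $Y$. Viewing $u$ in $L_\alpha$, we get $\tau(\alpha u^2\theta^j)=0$ for $0\le j\le N-2$, which forces $\alpha u^2\in F$. As $L$ is reduced, $\alpha u^2\ne0$. Thus $\alpha\in F^\times L^{\times2}$. ∎

### 2.3. Integral orbits

In the local proofs below, $F=K_v$ and $\mathcal O=\mathcal O_v$, and $R=\mathcal O[x]/(f)$.

**Proposition 2.3.** *Let $f\in S(\mathcal O_v)$ with $\Delta(f)\neq0$. Every class in $\delta(J(K_v))$ equals $\xi_T$ for some $T\in V_f(\mathcal O_v)$.*

*Proof.* Write the class as $\delta(D)$, with $D$ as in Proposition 1.2. Let $A=\mathcal O[x,y]/(y^2-f)$, and let $I\subset A$ be the ideal of functions vanishing on $\sum|n_P|P$. The quotient $A/I$ has no $\varpi_v$-torsion. By the Auslander–Buchsbaum formula, $I$ is projective of rank 2 over the two-dimensional regular ring $\mathcal O[x]$.

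Put $(a_0+a_1y)\wedge(b_0+b_1y)=a_0b_1-a_1b_0$. The ideal $I\wedge I$ of the factorial ring $\mathcal O[x]$ is invertible, so it has a generator $u$. Computing the index of $I$ in $A$ over $F[x]$ shows that
$$u\in F^\times\cdot\prod_P(x(P)-x)^{|n_P|}.$$
Hence $\alpha=u(\theta)^{-1}$ represents $\overline{\delta(D)}$. Its norm is a square, because $x(P)-\theta$ has norm $y(P)^2$ and $N$ is even.

The pairing $(a\wedge b)/u$ is perfect on $I$, and $y$ is skew-adjoint for it. Reducing modulo $f$, we obtain
$$\mathrm{Hom}_R(I/yI,R)=\{b\in I/fI:yb=0\}=yI/fI\cong I/yI.$$
In other words, the symmetric $R$-valued pairing
$$(a,b)\longmapsto\frac{a\wedge yb}{u}=\frac{a_0b_0-fa_1b_1}{u}$$
is perfect on $I/yI$. Since $\mathrm{Hom}_{\mathcal O}(R,\mathcal O)=R\tau$, composing with $\tau$ makes $I/yI$ a unimodular $\mathcal O$-lattice. As $D$ avoids $y=0$, its generic fiber is $L_\alpha$.

A unimodular $\mathcal O$-lattice is determined by its rank and discriminant, and the norm of $\alpha$ is a square. So $I/yI\cong U(\mathcal O)$. Multiplication by $\theta$ gives $T\in V_f(\mathcal O)$ with $\bar\xi_T=\overline{\delta(D)}$. By (6), either $T$ or $\rho T$ has class $\delta(D)$. ∎

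**Corollary 2.4.** *For $f\in S^\circ(K)$, the map $T\mapsto\xi_T$ is a bijection from the everywhere locally soluble $G(K)$-orbits in $V_f(K)$ onto $\mathrm{Sel}_2(J_f)$.*

*Proof.* Only surjectivity needs proof. Let $\xi$ be a Selmer class. The image of $\bar\xi$ in $\mathrm{Br}(K)$ vanishes locally by Proposition 1.2, so it vanishes. By (4), $\bar\xi$ is represented by some $\alpha\in L^\times$.

Proposition 2.3, applied after rescaling $f$, shows that $L_\alpha$ is split over every $K_v$. By Hasse–Minkowski, $L_\alpha\cong U(K)$. This gives $T\in V_f(K)$ with $\bar\xi_T=\bar\xi$, and either $T$ or $\rho T$ has class $\xi$. ∎

For $T\in V^\circ(K_v)$ put
$$m_v(T)=\#\{g\in G(K_v)/G(\mathcal O_v):g^{-1}T\in V(\mathcal O_v)\}.$$

**Proposition 2.5.** *i) On $V^\circ(K_v)$, the function $m_v$ is finite and locally constant, and the soluble locus is open and closed.*

*ii) If $T\in V(\mathcal O_v)$ and $v(\Delta(T))\le1$, then $T$ is soluble and $m_v(T)=1$.*

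*Proof.* i) The map (5) is finite, hence proper on $F$-points. So a compact subset of $V^\circ(F)$ meets the lattice $gV(\mathcal O)$ for only finitely many cosets $gG(\mathcal O)$. This proves the claims about $m_v$.

Over a point $(T,Q)$ of $V^\circ\times_S\mathcal J$ there are two $\mathcal J[2]$-torsors, $\{g:gT_f=T\}$ and $\{Q':2Q'=Q\}$. The scheme of isomorphisms between them is finite étale over $V^\circ\times_S\mathcal J$, hence smooth and proper over $V^\circ$. The soluble locus is the image of its $F$-points, so it is open and closed.

ii) The order $R$ is maximal, so $U(\mathcal O)$ is free over $R$ and we may take $\alpha\in R^\times$. Over the maximal unramified extension $F^{\rm ur}$, the element $\alpha$ is a square, and a simple root of $\bar f$ provides a sign change of determinant $-1$. So $T\in G(F^{\rm ur})T_f$. With Proposition 2.3 this gives
$$\delta(J(F))\subset\{\xi_{T'}:T'\in V_f(\mathcal O)\}\subset H^1_{\rm ur}(F,J[2]).$$
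The last group has order $|J[2](F)|$, as does the first by (2). Hence $T$ is soluble.

Suppose $g^{-1}T$ is integral, and lift $g$ to a similitude with multiplier $c$. Then $gU(\mathcal O)$ is a fractional $R$-ideal $I$ whose dual $I^{-1}$ equals $c^{-1}I$. So $I^2=cR$. A simple factor of $\bar f$ gives an unramified prime of $R$, so $v(c)$ is even. Thus $I$ is a scalar multiple of $R$, and $g\in G(\mathcal O)$. ∎

### 2.4. Restatement of the main theorem

We will deduce Theorem 0.2 from the following statement.

**Theorem 2.6.** *For every admissible $\Sigma$, as $d=\deg\lambda\to\infty$ we have $|\Sigma(\lambda)|\to\infty$ and*
$$\frac1{|\Sigma(\lambda)|}\sum_{f\in\Sigma(\lambda)}|\mathrm{Sel}_2(J_f)|\longrightarrow6.$$

The group $\mathrm{Pic}(C)/z^{\mathbb Z}$ is finite. We may therefore assume from now on that $\lambda=\lambda_0z^j$, with $\lambda_0$ fixed and $j\to\infty$.

Put $w_v(T)=1/m_v(T)$ if $T\in V(\mathcal O_v)\cap V^\circ(K_v)$ is soluble and $\pi(T)\in\Sigma_v$. Put $w_v(T)=0$ for all other $T\in V(K_v)$. By Proposition 2.3, for $T\in V^\circ(K_v)$,
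$$\int_{G(K_v)}w_v(g^{-1}T)\,dg=\begin{cases}1&\text{if $T$ is soluble and }\pi(T)\in\Sigma_v,\\0&\text{otherwise.}\end{cases}\tag{7}$$

Let $V^*$ be the set of elements of $V^\circ(K)$ that are not distinguished. On $[G]=G(K)\backslash G(\mathbb A)$ define
$$\Phi_\lambda(g)=\sum_{T\in V^*}|G_T(K)|\prod_vw_v(\lambda_v^{-1}g_v^{-1}T).$$
In the integral of $\Phi_\lambda$, each $G(K)$-orbit in $V^*$ unfolds to an integral over $G(\mathbb A)$. That integral is the product of the integrals (7) for the elements $\lambda_v^{-1}T$. By Corollary 2.4,
$$\sum_{f\in\Sigma(\lambda)}\big|\mathrm{Sel}_2(J_f)\setminus\{0,\epsilon\}\big|=\int_{[G]}\Phi_\lambda(g)\,dg.\tag{8}$$

## 3. Ingredients of the proof

### 3.1. Local densities

Put $\gamma_v=|G(k_v)|/q_v^{\dim G}$.

**Proposition 3.1.** *We have $\int_{V(\mathcal O_v)}w_v=\gamma_v\,\mathrm{vol}(\Sigma_v)$.*

*Proof.* Choose nonzero invariant top forms $\omega_V,\omega_S,\omega_G$ over $k$. We claim that every orbit map $G\to V_f$, for $f\in S^\circ$, pulls $\omega_V/\omega_S$ back to the same nonzero constant multiple of $\omega_G$.

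By invariance we may work over an algebraic closure, in an orthonormal basis defined over $\bar k$, at $T=\mathrm{diag}(\theta_i)$. The map $X\mapsto[X,T]$ sends skew matrices onto off-diagonal symmetric matrices, with determinant $\pm\prod_{i<j}(\theta_i-\theta_j)$. The differential of $\pi$ kills its image. On diagonal matrices the Jacobian of $\pi$ is the same Vandermonde determinant, up to sign. This proves the claim.

The constant has absolute value 1, and $|\omega_G|=\gamma_v\,dg$. By (7), each soluble orbit above $f\in\Sigma_v$ contributes $\gamma_v/|J_f[2](K_v)|$ to the integral of $w_v$ over the fiber. By Proposition 2.3 and (2), there are $|J_f[2](K_v)|$ such orbits. Now integrate over $f$. ∎

### 3.2. Global densities

Let $(W,h)$ be either $(S,\lambda)$, or $(V,\lambda g)$ with $g\in G(\mathbb A)$ fixed. Put $r=\dim W$ and
$$W_\lambda=W(K)\cap hW(\mathbb O).$$
Outside a fixed finite set of places, $\lambda_v$ is a unit and $h_v$ preserves $W(\mathcal O_v)$. Also, there are fixed ideles $\mu_1,\mu_2$ with
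$$(\mu_1z^j\mathbb O)^r\subset hW(\mathbb O)\subset(\mu_2z^{Nj}\mathbb O)^r.$$
In both cases $|\det h|=q^{d\dim V}$. For large $d$, Riemann–Roch therefore gives
$$|W_\lambda|=q^{d\dim V+(1-g_C)r}.\tag{9}$$
It also shows that, as $s$ runs over $W_\lambda$, the element $h^{-1}s$ is uniformly distributed modulo any effective divisor of degree at most $2d/3$.

The next statement is a form of Poonen's squarefree sieve [Poo03]; see also [HLN14]. We include a proof, which uses his trick with $p$-th powers.

**Proposition 3.2.** *Let $\phi_v:W(\mathcal O_v)\to[0,1]$ be locally constant where $\Delta\ne0$, and equal to $1$ where $v(\Delta)\le1$. Then*
$$\frac1{|W_\lambda|}\sum_{s\in W_\lambda}\prod_v\phi_v(h_v^{-1}s)\longrightarrow\prod_v\int_{W(\mathcal O_v)}\phi_v.$$

*Proof.* For a product over finitely many places this follows from uniform distribution, since $\{\Delta=0\}$ is closed and has measure zero. It remains to consider the proportion of $s\in W_\lambda$ with $v(\Delta(s))\ge2$ at some place of degree greater than $d_0$. We must show that its upper limit tends to $0$ as $d_0\to\infty$.

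*Places with $\deg v\le d/3$.* By Lemma 2.1, the singular locus of $\{\Delta=0\}$ has codimension at least 2 in $W$. Counting lifts of smooth and of singular points modulo $\varpi_v^2$ gives
$$\mathrm{vol}\{s\in W(\mathcal O_v):v(\Delta(s))\ge2\}=O(q_v^{-2}).\tag{10}$$
By uniform distribution these places contribute $O(\sum_{\deg v>d_0}q_v^{-2})$, which tends to $0$.

*Places with $\deg v>d/3$.* Fix $t\in K\setminus K^p$, and write $'$ for $d/dt$. Fix $\eta\in W(K^p)$ at which the top-degree part of $\Delta$ is nonzero. Define a polynomial on $W\times W$ by
$$\mathcal R(s,u)=\mathrm{Res}_X\big(\Delta(s+X\eta),\ \mathrm d\Delta_{s+X\eta}(u)\big).$$
It is invariant under translating $s$ by multiples of $\eta$. It is nonzero, because the first argument is irreducible and the second is nonzero of smaller degree in $X$. For large $d$, if $v(\Delta(s))\ge2$ then both $\Delta(s)$ and $\Delta(s)'=\mathrm d\Delta_s(s')$ vanish at $v$. Hence so does $\mathcal R(s,s')$.

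Put $Y=K\cap\nu z^{\lfloor j/p\rfloor}\mathbb O$. Choose the fixed idele $\nu$ so divisible that:

- $W_\lambda$ contains $y^p\eta$ for all $y\in Y$;
- $W_\lambda$ contains $\mathbf y_1^p+t\mathbf y_2^p$ for all $\mathbf y_1,\mathbf y_2\in Y^r$, with powers taken coordinatewise;
- $\deg(\nu z^{\lfloor j/p\rfloor})\le d/3$, so that $Y$ injects into each $k_v$ under consideration.

Note that $|Y|\to\infty$. On a coset $s=s_0+\mathbf y_1^p+t\mathbf y_2^p$ we have $s'=s_0'+\mathbf y_2^p$. So $\mathcal R(s,s')$ is a nonzero polynomial of bounded degree in $(\mathbf y_1,\mathbf y_2)$. It therefore vanishes for a proportion $O(1/|Y|)$ of $W_\lambda$.

On a coset $s=s_0+y^p\eta$, the value $\mathcal R(s,s')$ is constant. Suppose it is nonzero. Its polar divisor has degree $O(d)$, so it vanishes at $O(1)$ places of degree greater than $d/3$. At each of them, the congruence $\Delta(s_0+y^p\eta)\equiv0$ has $O(1)$ solutions $y\in Y$, because its leading coefficient is a fixed element of $K^\times$. So these places also contribute $O(1/|Y|)$. ∎

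We also need the usual sieve proof of Hilbert's irreducibility theorem.

**Proposition 3.3.** *For a proportion of $W_\lambda$ tending to $1$, we have $\Delta\ne0$, $J[2](K)=0$ and $\epsilon\neq0$. If $W=V$, the proportion lying in $V^*$ also tends to $1$.*

*Proof.* The locus $\Delta=0$ is negligible, by uniform distribution at one place.

Let $Z\to W^\circ$ be a geometrically connected finite étale cover over $k$, of degree greater than 1. We claim that the image of $Z(K)$ is negligible. The geometric monodromy group is transitive, so it contains an element without fixed points. By the Chebotarev theorem [Lan56], Frobenius elements of points over $\mathbb F_{q^m}$ equidistribute in this group as $m\to\infty$ through multiples of a fixed integer.

So there are $c>0$ and infinitely many $v$ such that at least $cq_v^r$ points of $W^\circ(k_v)$ do not lift to $Z(k_v)$. An element in the image of $Z(K)$ cannot reduce to such a point. Using $i$ of these places bounds the upper density by $(1-c)^i$, which proves the claim.

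Let $\tilde S\to S^\circ$ be the $\mathfrak S_N$-cover that orders the roots; it is open in a hyperplane. For each proper subgroup $\Gamma\subset\mathfrak S_N$, apply the claim to $\tilde S/\Gamma$ or to its pullback to $V^\circ$. The pullback is geometrically connected, being an image of $G\times\tilde S$. It follows that the Galois group of $f$ is almost always $\mathfrak S_N$. In that case $M(K)=0$, since the alternating group is transitive. Then (3) gives $J[2](K)=0$ and $\epsilon\ne0$.

Finally, a distinguished element lifts to one of the two covers $G\times S^\circ\to V^\circ$ given by $(g,f)\mapsto gT_f$ and $(g,f)\mapsto g\rho T_f$. Both have degree $4^n>1$. ∎

### 3.3. Reduction theory

Let $B$ be the upper triangular Borel subgroup of $G$. We quote two classical facts.

First, by [Har69], there is a constant $c$ such that every element of $G(\mathbb A)$ lies in $G(K)\,b\,G(\mathbb O)$ for some $b\in B(\mathbb A)$ with $\deg\beta(b)\ge-c$ for all simple roots $\beta$.

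Second, the Tamagawa number of a split semisimple group is the order of its fundamental group [Har74, BD09]. For $G$ this says
$$\mathrm{vol}([G])\cdot q^{(1-g_C)\dim G}\prod_v\gamma_v=4.\tag{11}$$

We describe a cocharacter $a$ of the diagonal torus by real numbers $a_1,\dots,a_N$ with $a_{N+1-i}=-a_i$. They are normalized so that $a(z)$ multiplies the $(i,j)$ entry of a matrix by an idele of degree $a_i-a_j$. Then $a$ is dominant if $a_1\ge\dots\ge a_n\ge|a_{n+1}|$. The positive roots take the values $\beta(a)=a_i\pm a_j$, for $i<j\le n+1$. Put $\|a\|=\sum_{\beta>0}\beta(a)$.

**Lemma 3.4.** *There is a compact set $\Omega\subset G(\mathbb A)$ such that the images $\Omega_a\subset[G]$ of the sets $a(z)\Omega$, for $a$ dominant, cover $[G]$ and satisfy $\mathrm{vol}(\Omega_a)\ll q^{-\|a\|}$.*

*Proof.* The simple roots identify the torus with $\mathbb G_m^{n+1}$, and both $\mathbb A^\times/K^\times z^{\mathbb Z}$ and $\mathbb A/K$ are compact. So, modulo $B(K)$, an element $b$ as above can be written $u\,a(z)\,\omega$. Here $a$ is dominant, and the unipotent element $u$ and the diagonal element $\omega$ lie in fixed compact sets. Since $a$ is dominant, $a(z)^{-1}u\,a(z)$ also stays in a fixed compact set. This gives $\Omega$, which we may take to be left $G(\mathbb O)$-invariant.

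The finite group $\Gamma_a=G(K)\cap a(z)G(\mathbb O)a(z)^{-1}$ acts freely on $a(z)\Omega$, so $\mathrm{vol}(\Omega_a)\le\mathrm{vol}(\Omega)/|\Gamma_a|$. By Riemann–Roch, $\Gamma_a$ meets the root subgroup of each $\beta>0$ in at least $q^{\beta(a)+1-g_C}$ elements. Taking products gives $|\Gamma_a|\gg q^{\|a\|}$. ∎

## 4. Counting sections

### 4.1. A uniform bound

**Lemma 4.1.** *Let $a_1\ge\dots\ge a_{n+1}\ge0$ and $\ell$ be real numbers such that*
$$a_i-a_{i+1}\le\ell\quad(1\le i\le n),\qquad a_n+a_{n+1}\le\ell.\tag{12}$$
*Then*
$$\sum_{i=1}^{n+1}(2a_i-\ell)^+-\sum_{\beta>0}\min(\beta(a),\ell)\le-\frac{a_1}n.$$

*Proof.* For $i\le n$ we have
$$2a_i=\sum_{j=i+1}^n2(a_{j-1}-a_j)+(a_n-a_{n+1})+(a_n+a_{n+1}).$$
Each bracket is at most $\ell$. Moreover $a_{j-1}-a_j\le a_i\pm a_j$ for both signs, and $a_n\pm a_{n+1}\le a_i\pm a_{n+1}$. Hence
$$2a_i\le\sum_{j=i+1}^{n+1}\big(\min(a_i-a_j,\ell)+\min(a_i+a_j,\ell)\big).$$
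Taking $i=1$ gives $a_1\le n\ell$. Summing over $i$ gives $\sum_{i\le n}2a_i\le\sum_{\beta>0}\min(\beta(a),\ell)$. Since $2a_{n+1}\le\ell$, the expression in the lemma is at most
$$\sum_{i\le n}\big((2a_i-\ell)^+-2a_i\big)\le-\min(2a_1,\ell)\le-a_1/n.\qquad∎$$

**Proposition 4.2.** *The functions $q^{-d\dim V}\Phi_\lambda$ are bounded by one integrable function on $[G]$.*

*Proof.* Fix an idele $\mu$ with $\Omega V(\mathbb O)\subset\mu V(\mathbb O)$, and put $\ell=d+\deg\mu$. For $g\in a(z)\Omega$ we have
$$\Phi_\lambda(g)\le4^n\,\big|V^*\cap\lambda\mu\,a(z)V(\mathbb O)\big|.$$
To bound the right side, we may conjugate by $\rho$ and assume $a_{n+1}\ge0$. Then $a_1\ge\dots\ge a_N$.

Suppose the set on the right contains an element $T$. The entry $T_{ij}$ is a section of a line bundle of degree $\ell+a_i-a_j$, so it vanishes if $a_j-a_i>\ell$.

- If $a_i-a_{i+1}>\ell$ for some $i\le n$, then $T$ preserves $\mathrm{span}(e_1,\dots,e_i)$. This contradicts Lemma 2.2 i).
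- If $a_n+a_{n+1}=a_n-a_{n+2}>\ell$, then $T$ is distinguished by Lemma 2.2 ii). This contradicts $T\in V^*$.

So (12) holds.

The nonzero weights of $V$ have multiplicity one and take the values $\pm\beta(a)$ for $\beta>0$ and $\pm2a_i$ for $i\le n+1$. For $\chi\ge0$ we have $(\ell+\chi)^++(\ell-\chi)^+=2\ell+(\chi-\ell)^+$. Bounding each coordinate by Riemann–Roch, the number of $T$ is therefore $O(q^E)$, where
$$E=\ell\dim V+\sum_{\beta>0}(\beta(a)-\ell)^++\sum_{i=1}^{n+1}(2a_i-\ell)^+ .$$
Since $(\beta(a)-\ell)^+=\beta(a)-\min(\beta(a),\ell)$, Lemma 4.1 gives $E\le\ell\dim V+\|a\|-a_1/n$. Thus
$$q^{-d\dim V}\Phi_\lambda\ll\sum_{a\ \rm dominant}q^{\|a\|-a_1/n}\,\mathbf 1_{\Omega_a},$$
with a constant independent of $\lambda$.

By Lemma 3.4, the right side has integral $\ll\sum_aq^{-a_1/n}$. This converges, since there are $O(X^{n+1})$ dominant cocharacters with $a_1\le X$. ∎

### 4.2. The pointwise limit

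**Proposition 4.3.** *For each $g\in G(\mathbb A)$,*
$$q^{-d\dim V}\Phi_\lambda(g)\longrightarrow q^{(1-g_C)\dim V}\prod_v\gamma_v\,\mathrm{vol}(\Sigma_v).$$

*Proof.* The sum defining $\Phi_\lambda(g)$ is supported on $V_\lambda=V(K)\cap\lambda gV(\mathbb O)$, and its terms are at most $4^n$. By Proposition 3.3,
$$\Phi_\lambda(g)=\sum_{T\in V_\lambda}\prod_vw_v(\lambda_v^{-1}g_v^{-1}T)+o(|V_\lambda|).$$
By Proposition 2.5, the functions $w_v$ satisfy the hypotheses of Proposition 3.2. The limit now follows from (9) and Proposition 3.1. ∎

## 5. Proof of the main theorems

### 5.1. Proof of Theorem 2.6

Apply Proposition 3.2 to the indicator functions of $\Sigma_v\cap S^\circ(K_v)$. With (9), this gives
$$q^{-d\dim V}|\Sigma(\lambda)|\longrightarrow q^{(1-g_C)\dim S}\prod_v\mathrm{vol}(\Sigma_v).$$
Each $\Sigma_v$ is open and contains $x^N-1$, and $\mathrm{vol}(\Sigma_v)=1-O(q_v^{-2})$ by (10). So the limit is positive.

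By Propositions 4.2 and 4.3, dominated convergence applies to (8). Using $\dim V-\dim S=\dim G$ and (11), we get
$$\frac1{|\Sigma(\lambda)|}\sum_{f\in\Sigma(\lambda)}\big|\mathrm{Sel}_2(J_f)\setminus\{0,\epsilon\}\big|\longrightarrow\mathrm{vol}([G])\,q^{(1-g_C)\dim G}\prod_v\gamma_v=4.$$

The classes $0$ and $\epsilon$ always lie in the Selmer group. Since $\Sigma(\lambda)$ has positive density in $S_\lambda$, Proposition 3.3 shows that they are distinct for a proportion of $\Sigma(\lambda)$ tending to 1. The average therefore tends to $4+2=6$. ∎

### 5.2. Proof of Theorem 0.2

Let $\Sigma$ be the admissible collection defining one of the three families. By (1),
$$\mathrm{Av}_d=\frac{\sum_\lambda\sum_{f\in\Sigma(\lambda)}|\mathrm{Sel}_2(J_f)|}{\sum_\lambda|\Sigma(\lambda)|},$$
where $\lambda$ runs over the finitely many classes in $\mathrm{Pic}(C)$ of degree between $0$ and $d$. By Theorem 2.6, this is a weighted mean of numbers tending to 6, with total weight tending to infinity. Hence $\mathrm{Av}_d\to6$. ∎
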